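\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{shadowing}[theorem]{Shadowing Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{nota}[theorem]{Notation}

\def\Aut{\operatorname{Aut}}
\def\Jac{\operatorname{Jac}}
\def\inr{\operatorname{inr}}
\def\conv{\operatorname{conv}}
\def\dist{\operatorname{dist}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\id{{\mathrm{id}}}
\def\ii{{\mathrm{i}}}
\def\BB{{\mathbb B}}
\def\CC{{\mathbb C}}
\def\RR{{\mathbb R}}

\begin{document}

\title[Automorphism groups of measure hyperbolic manifolds]
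{Automorphism groups of measure hyperbolic manifolds: the Lie property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{\textit{Key words}: automorphism group, Lie group, Eisenman measure,
measure hyperbolic manifold, Brody hyperbolicity, Danielewski surface.}

\begin{abstract}
The automorphisms of a Kobayashi hyperbolic manifold are known to form a Lie
group. We determine which of the weaker hyperbolicity conditions of Eisenman
still force this conclusion. In dimension $n\ge 2$, strong $k$-measure
hyperbolicity does so if and only if $k<n$. The main point is the construction,
for every $n\ge2$, of a strongly measure hyperbolic manifold whose automorphism
group is not locally compact. For $n\ge 3$ it is a Brody hyperbolic domain in
$\CC^n$ with uncountably many automorphisms and no one-parameter group of
automorphisms.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}
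Let $X$ be a connected complex manifold of dimension $n$, and let $\Aut(X)$ be
its group of biholomorphic self-maps, endowed with the compact-open topology.
By a theorem of H.~Cartan \cite{Ca}, $\Aut(X)$ is a Lie group when $X$ is a
bounded domain. Kobayashi extended this to all hyperbolic manifolds, see
\cite[Chapter V, Theorem 2.1]{Ko70}. The intrinsic measures of Eisenman
\cite{Ei} lead to a scale of conditions, \textit{strong $k$-measure
hyperbolicity} for $k=1,\ldots,n$, see Definition \ref{def:hyp}. For $k=1$ this
is Kobayashi hyperbolicity, and each condition implies the next one, see
\cite[Proposition 2.17]{GW}. For $k=n$ one says that $X$ is \textit{strongly
measure hyperbolic}. This implies measure hyperbolicity in the sense of
Kobayashi.

It is an old problem to find out how much of the theory of hyperbolic manifolds
survives under these conditions, see e.g. \cite{Ko76} and \cite{GW}. For the
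theorem of Cartan and Kobayashi it reads as follows.

\begin{question}\label{question}
Is the automorphism group of a (strongly) measure hyperbolic manifold a Lie
group?
\end{question}

The answer is positive for compact $X$, where B.~Wong \cite{Wo} showed that
$\Aut(X)$ is even discrete. Etesse \cite[Theorem 1.3]{Et} proved that $\Aut(X)$
is finite if $X$ is compact and strongly $(n-1)$-measure hyperbolic. For
non-compact manifolds Nagata \cite{Na} found a sufficient condition for the Lie
property, which covers strictly pseudoconvex domains and pseudoconvex domains of
finite type. We know of no earlier answer to Question \ref{question} for
non-compact $X$. We show that it is negative in every dimension $n\ge2$, and we
settle the same question for all the other values of $k$.

\begin{theorem}\label{thm:main}$\,$
\begin{enumerate}
\item[(a)] For every $n\ge 2$ there is a connected strongly measure hyperbolic
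manifold $X$ of dimension $n$ such that $\Aut(X)$ is not locally compact, and so
is not a Lie group.
\item[(b)] For $n\ge3$ one can take for $X$ a Brody hyperbolic domain in $\CC^n$
such that $\Aut(X)$ is abelian, uncountable and totally disconnected.
\item[(c)] Let $X$ be a connected strongly $k$-measure hyperbolic manifold of
dimension $n$. If $k<n$ or $n=1$, then $\Aut(X)$ is a Lie group.
\end{enumerate}
\end{theorem}

Here \textit{Brody hyperbolic} means that every holomorphic map $\CC\to X$ is
constant. Part (b) shows that one cannot rescue the statement by allowing
infinite-dimensional Lie groups, or by changing the topology.

\begin{corollary}\label{cor:main}
The domain $X$ of Theorem \ref{thm:main}{\rm (b)} admits no nontrivial continuous
action of $\RR$ by automorphisms. The group $\Aut(X)$ has no structure of a Lie
group with countably many components that acts continuously on $X$.
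\end{corollary}

The substance of Theorem \ref{thm:main} lies in (a) and (b). Part (c) is easy
and may be known to experts; its linear algebra is that of \cite{Et}. Our
examples are non-compact, and they do not bear on the conjecture that a strongly
measure hyperbolic projective manifold has a finite automorphism group, see
\cite[Conjecture 1.1]{Et}. We also leave Question \ref{question} open for Stein
manifolds.

We use the method of successive conjugations of Anosov and Katok \cite{AK}.
Torsion groups of triangular polynomial automorphisms, similar to the one in
Section \ref{sec:domains}, occur in the work of Wright \cite{Wr}. The idea that
small and densely placed obstacles can constrain all maps with a given Jacobian
is due to Rosay and Rudin \cite{RR}. It appears in a different form in
Section \ref{sec:surfaces}.

In Section \ref{sec:prelim} we collect definitions and two elementary criteria.
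The domains of Theorem \ref{thm:main}(b) are built in Section
\ref{sec:domains}. Dimension two is much more delicate. It takes up Section
\ref{sec:shadow}, which concerns functions of one variable, and Section
\ref{sec:surfaces}. Section \ref{sec:main} completes the proofs.

The constructions rest on the following observations.
\begin{itemize}
\item Let $Q$ be the group of roots of unity whose order is a power of $2$. A
copy of $Q$ in a Lie group is discrete or relatively compact, see Lemma
\ref{lem:prufer}. We produce actions of $Q$ that are neither.
\item Such an action is the limit of a sequence of circle actions, each of which
agrees with the preceding one on a large finite subgroup. The manifold is the
saturation of a fixed bounded domain.
\item A domain fibered over a polydisc is strongly measure hyperbolic as soon as
its fibers are plane sets of bounded inradius, see Lemma \ref{lem:fiber}. For
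$n\ge3$ a spare variable allows us to modify the circle action in pairwise
disjoint slabs, and then every fiber stays close to a single circle.
\item For $n=2$ there is no spare variable. We work in an increasing sequence of
surfaces $xy=P(w)$ and conjugate by shears $w\mapsto w+A(x)$ of very large
degree. A ball mapped to the new saturation is close to a rotated and sheared
copy of a bounded map, see the Shadowing Lemma \ref{lem:shadow}.
\item If $A$ has many double zeros, then this bounded map takes values in an
explicit hull of the old domain, see Proposition \ref{prop:saturation}. A
suitable choice of the next surface makes the hull barely larger than the domain
itself, see Proposition \ref{prop:cap}.
\end{itemize}

\section{Intrinsic measures and automorphisms}\label{sec:prelim}
Manifolds are Hausdorff and second countable. We write $\Delta$ for the unit
disc, $\BB^k$ for the unit ball in $\CC^k$ and $S^1$ for the unit circle.

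\subsection{Eisenman norms}
\begin{definition}\label{def:hyp}
For a decomposable vector $\xi\in\Lambda^kT_xX$ let
\[
e_k(\xi)=\inf\big\{|\lambda|\;\big|\;F\colon\BB^k\to X \text{ holomorphic},\
F(0)=x,\ \lambda F_*(\partial_1\wedge\dots\wedge\partial_k)=\xi\big\}.
\]
This function is $\Aut(X)$-invariant, and locally on $X$ it is bounded above by a
multiple of a Hermitian norm. One calls $X$ \textit{strongly $k$-measure
hyperbolic} if locally $e_k$ is also bounded below by a positive multiple of such
a norm, see \cite{GW}. We say that $X$ is \textit{hyperbolic at $o\in X$} if the
lower bound holds for $e_1$ over a neighborhood of $o$.
\end{definition}

\begin{nota}\label{nota:J}
Let $\omega$ be a nowhere vanishing holomorphic $n$-form on $X$. For a
holomorphic map $F\colon\BB^n\to X$ write
$F^*\omega=(\Jac F)\,dz_1\wedge\dots\wedge dz_n$. For a subset $K\subset X$ let
\[
J(K)=\sup\big\{|\Jac F(0)|\;\big|\;F\colon\BB^n\to X\text{ holomorphic},\
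F(\BB^n)\subset K\big\}.
\]
If $J(X)<\infty$, then $e_n(\xi)\ge|\omega(\xi)|/J(X)$, and so $X$ is strongly
measure hyperbolic. In $\CC^n$ we use the standard form.
\end{nota}

\subsection{Fibers of bounded inradius}
The \textit{inradius} $\inr(S)$ of $S\subset\CC$ is the supremum of the radii of
the discs contained in $S$. By the theorem of Bloch and Landau, a holomorphic
function $f\colon\{|s|<\varepsilon\}\to S$ satisfies
\begin{equation}\label{eq:bloch}
\varepsilon\,|f'(0)|\le 4\inr(S).
\end{equation}

\begin{lemma}\label{lem:fiber}
Let $f_1,\ldots,f_n$ be holomorphic functions on $\BB^n$ with $|f_j|\le M_j$ for
$j<n$. Suppose that $f_n$ maps the set $\{f_j=f_j(0)\text{ for all }j<n\}$ into
$S\subset\CC$. Then
\[
\big|\det(\partial f_j/\partial z_k)(0)\big|\le C_n\,M_1\cdots M_{n-1}\inr(S),
\]
where $C_n$ depends only on $n$.
\end{lemma}
\begin{proof}
Define a holomorphic vector field $v$ on $\BB^n$ by
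\[
v(f)\,dz_1\wedge\dots\wedge dz_n=df_1\wedge\dots\wedge df_{n-1}\wedge df .
\]
The Cauchy estimates give $\|v\|\le M:=C'_nM_1\cdots M_{n-1}$ on $\frac12\BB^n$.
Hence the integral curve $\gamma$ of $v$ with $\gamma(0)=0$ is defined for
complex times $|s|<1/(2M)$. The functions $f_1,\ldots,f_{n-1}$ are constant along
$\gamma$, so $f_n\circ\gamma$ takes values in $S$. Its derivative at $0$ is the
determinant in question, and \eqref{eq:bloch} applies.
\end{proof}

\subsection{Irregular actions}
\begin{definition}
Let $Q\subset S^1$ be the group of roots of unity whose order is a power of $2$.
A faithful action of $Q$ on $X$ by automorphisms is \textit{irregular} if its
image in $\Aut(X)$ is neither discrete nor relatively compact.
\end{definition}

We use the theorem of Bochner and Montgomery \cite{BM}: a locally compact group
that acts continuously and effectively by smooth diffeomorphisms on a connected
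manifold is a Lie group.

\begin{lemma}\label{lem:prufer}
If a connected complex manifold $X$ admits an irregular action of $Q$, then
$\Aut(X)$ is not locally compact.
\end{lemma}
\begin{proof}
Otherwise the closure $G$ of $Q$ is an abelian Lie group. Its identity component
$G^\circ$ is open in $G$ and $Q$ is not discrete, so $Q\cap G^\circ$ is infinite.
Every proper subgroup of $Q$ is finite, hence $Q\subset G^\circ$. Now $G^\circ$
is the product of a compact torus and a vector group, and all its torsion lies in
the torus. So $Q$ is relatively compact, a contradiction.
\end{proof}

\section{Domains of dimension at least three}\label{sec:domains}
In this section $n\ge3$, and $(t,z,w)$ with $t=(t_1,\ldots,t_{n-2})$ are the
coordinates in $\CC^n$.

\subsection{A group of triangular automorphisms}
The strips
\[
S_j=\{t_1\in\CC\;|\;|\Re t_1-2^{-j}|<2^{-j-2}\},\qquad j\ge1,
\]
are pairwise disjoint. We choose recursively powers of two $q_1<q_2<\cdots$ and
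polynomials $c_j(t_1)$, starting with $q_1=2$. The compact set
$(\overline\Delta\setminus S_j)\cup\{2^{-j}\}$ has connected complement. So, given
$q_j$, Runge's theorem provides $c_j$ with
\begin{equation}\label{eq:runge}
|c_j|<2^{-j}\ \text{ on }\ \overline\Delta\setminus S_j,\qquad
|c_j(2^{-j})|\ge j\,2^{q_j}.
\end{equation}
For $\zeta\in Q$ let
\[
g_\zeta(t,z,w)=\Big(t,\ \zeta z,\ w+\sum_{j\ge1}c_j(t_1)\,z^{q_j}
(\zeta^{q_j}-1)\Big).
\]
If $\zeta^{q_{j+1}}=1$, then only $c_1,\ldots,c_j$ occur in the sum. Thus, given
these polynomials, we can take $q_{j+1}$ so large that
\begin{equation}\label{eq:near-id}
\|g_\zeta-\id\|<2^{-j}\ \text{ on }\ j\BB^n\qquad\text{for}\quad
\zeta=\exp(2\pi\ii/q_{j+1}).
\end{equation}
One checks directly that $g_\zeta g_{\zeta'}=g_{\zeta\zeta'}$. We obtain a faithful
action of $Q$ on $\CC^n$ by polynomial automorphisms that fix the hyperplane
$\{z=0\}$ pointwise.

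\begin{proposition}\label{prop:domain}
Let $\Omega$ be the interior of the closure of
$\Omega_0=\bigcup_{\zeta\in Q}g_\zeta(\Delta^n)$. Then $\Omega$ is a $Q$-invariant
domain, and the following hold.
\begin{enumerate}
\item[(a)] $J(\Omega)<\infty$, and $\Omega$ is Brody hyperbolic.
\item[(b)] $\Omega$ is hyperbolic at the point $o=(-\frac12,0,\ldots,0)$.
\item[(c)] The action of $Q$ is irregular on every invariant subdomain of
$\Omega$ that contains $\Delta^n\cap\{z=\frac12\}$.
\end{enumerate}
\end{proposition}
\begin{proof}
All the domains $g_\zeta(\Delta^n)$ contain the origin. So $\Omega_0$ and $\Omega$
are connected. They are invariant and lie in $\Delta^{n-1}\times\CC$.

(a) Put $b(t,z)=c_j(t_1)z^{q_j}$ if $t_1\in S_j$, and $b(t,z)=0$ if $t_1$ lies in
no strip. By \eqref{eq:runge} the remaining terms $c_i(t_1)z^{q_i}$ have total
modulus at most $1$. If $g_\zeta(t,z,w)\in\Delta^n$, it follows that
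$|w-b+\xi b|\le3$ for some $\xi\in S^1$. Therefore
\begin{equation}\label{eq:annulus}
\big|\,|w-b|-|b|\,\big|\le3\quad\text{on }\Omega_0 .
\end{equation}
For fixed $b$ this describes an annulus of width $6$ or a disc of radius at most
$6$. There is a dense open subset of $\Delta^{n-1}$ on which $b$ is continuous.
Over this subset \eqref{eq:annulus} holds on $\Omega$ as well. A closed disc
contained in one fiber of $\Omega\to\Delta^{n-1}$ is contained in all nearby
fibers. Hence all fibers have inradius at most $6$, and Lemma \ref{lem:fiber}
gives $J(\Omega)\le6C_n$. An entire curve in $\Omega$ lies in a fiber, so it is
constant by \eqref{eq:bloch}.

(b) By \eqref{eq:annulus} the set $\Omega\cap\{\Re t_1<0\}$ is bounded. The
Schwarz lemma, applied to $t_1$, shows that a holomorphic map $\Delta\to\Omega$
with center close to $o$ sends $\frac14\Delta$ into this set. So its derivative
at $0$ is uniformly bounded.

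(c) The action is not discrete by \eqref{eq:near-id}. Consider the points
$p_j\in\Delta^n$ with $t=(2^{-j},0,\ldots,0)$, $z=\frac12$ and $w=0$. They
converge in $\Delta^n$. For $\zeta_j=\exp(\pi\ii/q_j)$ the last coordinate of
$g_{\zeta_j}(p_j)$ has modulus at least $2j-2$ by \eqref{eq:runge}. So the action
is not relatively compact.
\end{proof}

\subsection{The full automorphism group}
Let $d_\Omega$ be the Kobayashi pseudodistance. It is continuous, and by Royden's
theorem \cite{Ro} it is the integrated form of $e_1$. By Proposition
\ref{prop:domain}(b) we have $d_\Omega(o,x)>0$ for $x\ne o$, and a small
$d_\Omega$-ball $U$ around $o$ is a bounded domain.

Let $v_1,v_2,\ldots$ run periodically through the $n-1$ coordinate vectors of the
hyperplane $\{z=0\}$. Choose points $o_k=o+s_kv_k\in\Delta^n$, with $s_k>0$ and
$s_k\to0$, such that $d_\Omega(o,o_k)$ is strictly decreasing. Put
$\Pi=\{o,o_1,o_2,\ldots\}$.

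\begin{proposition}\label{prop:full}
The domain $X=\Omega\setminus\Pi$ is Brody hyperbolic and strongly measure
hyperbolic, and $Q$ acts irregularly on it. There is a continuous injective
homomorphism $\theta\colon\Aut(X)\to S^1$ whose image is an uncountable proper
subgroup.
\end{proposition}
\begin{proof}
The set $\Pi$ is compact, countable and fixed pointwise by $Q$. So the first
assertion follows from Proposition \ref{prop:domain}.

By the Hartogs theorem every $g\in\Aut(X)$ extends to a holomorphic map
$\Omega\to\CC^n$. Its Jacobian has at most countably many zeros, hence none. So
$g(\Omega)$ is an open subset of $\overline\Omega$, and therefore lies in
$\Omega$. The same applies to $g^{-1}$. Thus $g$ is an automorphism of $\Omega$
that preserves $\Pi$. It fixes the unique accumulation point $o$ of $\Pi$. Since
it preserves $d_\Omega$, it also fixes every $o_k$. Consequently, $Dg(o)$ is the
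identity on the hyperplane $\{z=0\}$.

Put $\theta(g)=\det Dg(o)$. This is a homomorphism. It is continuous, because $o$
is the center of a small ball whose boundary misses $\Pi$. Every $g$ preserves
$U$, so the matrices $Dg(o)$ form a bounded group, and $|\theta|=1$. If
$\theta(g)=1$, then $Dg(o)$ is unipotent with bounded powers, that is,
$Dg(o)=\id$. Then $g=\id$ by Cartan's uniqueness theorem applied in $U$. So
$\theta$ is injective.

The group $\Aut(X)$ is closed in the homeomorphism group of $X$, hence it is a
Polish group. It is not discrete, so it is uncountable by Baire's theorem. A
continuous bijective homomorphism of Polish groups is a homeomorphism, see
\cite[Theorem 1.2.6]{BK}. Since $\Aut(X)$ is not compact, $\theta$ is not
surjective.
\end{proof}

\section{The Shadowing Lemma}\label{sec:shadow}
Here we study holomorphic functions $\alpha(x)$ that stay at bounded distance
from the curves $A(S^1x)$, for special polynomials $A$ of large degree. Sequences
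are indexed by integers $N\to\infty$ from an infinite set, and the constants in
$O(\cdot)$ do not depend on $N$.

\subsection{A lemma on harmonic functions}
\begin{lemma}\label{lem:harmonic}
Let $h_1,\ldots,h_l$ be harmonic functions on a disc $U$ and let
$\varepsilon,\eta>0$, where the $h_j$, $\varepsilon$ and $\eta$ depend on $N$.
Assume that $\min_j|h_j|\le\varepsilon$ at every point of $U$. Assume also that,
for $j\ne k$, the quotient $(h_j-h_k)/\eta$ converges locally uniformly to a
function that is not identically zero. Then for some $j$, along a subsequence,
$h_j=O(\varepsilon)$ locally uniformly on $U$.
\end{lemma}
\begin{proof}
The assumptions give $h_j=O(\varepsilon+\eta)$ locally uniformly for all $j$. So
we may suppose that $\varepsilon/\eta\to0$ and that $h_j/\eta$ converges to a
harmonic function $H_j$. Since $H_1\cdots H_l\equiv0$, one factor vanishes
identically, say $H_1$. Then $H_k\not\equiv0$ for $k>1$.

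Let $s\in U$ be a point where no $H_k$ with $k>1$ vanishes together with its
differential. This excludes only a discrete subset of $U$. Since
$h_k/\eta\to H_k$ in $C^1$, the set $\bigcup_{k>1}\{|h_k|\le\varepsilon\}$ meets a
fixed small neighborhood of $s$ in a set of area $O(\varepsilon/\eta)$. On this
set $h_1=O(\eta)$, and outside it $|h_1|\le\varepsilon$. So the $L^1$-norm of
$h_1$ on the neighborhood is $O(\varepsilon)$. By the mean value property
$h_1=O(\varepsilon)$ near $s$. The maximum principle takes care of the excluded
points.
\end{proof}

\subsection{Curves with cusps}
\begin{nota}\label{nota:A}
Fix real numbers $1<\rho_1<\dots<\rho_m$, where $m\ge1$, and let
\[
a_N(u)=u\prod_{i=1}^m\Big(1-\frac{u}{\rho_i^N}\Big)^2,\qquad
A_N(x)=a_N(x^N),\qquad \Gamma_N(x)=A_N(S^1x).
\]
The degree $d=2m+1$ of $a_N$ does not depend on $N$.
\end{nota}

\begin{lemma}\label{lem:scales}
Let $\sigma_N\to+\infty$ and $b_N(v)=a_N(\sigma_Nv)$. Along a subsequence there
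are real numbers $\Lambda_N\to+\infty$ such that $b_N/\Lambda_N$ converges to a
polynomial $\beta$, and one of the following holds.
\begin{enumerate}
\item[(I)] For some $i$ we have $\sigma_N/\rho_i^N\to\lambda\in(0,\infty)$, and
$\beta(v)=v^{2i-1}(1-\lambda v)^2$.
\item[(II)] Each ratio $\sigma_N/\rho_i^N$ tends to $0$ or to $\infty$, and
$\beta(v)=v^p$, where $(p-1)/2$ is the number of ratios that tend to $\infty$. On
compact subsets of $\CC^*$ we have
\[
b_N(v)=\Lambda_Nv^p\exp\big(p\,\eta_N\psi_N(v)\big),\qquad
\psi_N(v)\to\psi(v)=-c_-v^{-1}-c_+v,
\]
where $\eta_N>0$, $\eta_N\to0$, $c_\pm\ge0$ and $c_-+c_+>0$. If $p>1$, then
$\Lambda_N\eta_N\to\infty$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume that each ratio $r_i=\sigma_N/\rho_i^N$ converges in $[0,\infty]$.
At most one limit is finite and nonzero. Let $I$ be the set of $i$ with
$r_i\to\infty$, and put $\Lambda_N=\sigma_N\prod_{i\in I}r_i^2$. Then
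\[
b_N(v)=\Lambda_N\,v^{2|I|+1}\prod_{i\in I}\big(1-r_i^{-1}v^{-1}\big)^2
\prod_{i\notin I}(1-r_iv)^2 .
\]
This gives $\beta$ in both cases. In case (II) let $\eta_N$ be the largest of the
numbers $r_i^{-1}$ for $i\in I$ and $r_i$ for $i\notin I$. The formula for $b_N$
follows by taking the logarithm of the products and passing to a subsequence. If
$I\ne\emptyset$, then $\Lambda_N\eta_N\ge\sigma_N$ for large $N$.
\end{proof}

\begin{lemma}\label{lem:curves}$\,$
\begin{enumerate}
\item[(a)] For $x\ne0$ and $r>0$ we have
$\inr(\Gamma_N(x)+r\overline\Delta)\le Cr$, where $C$ depends only on $d$.
\item[(b)] Let $\rho=\rho_i$. Then every accumulation point in $\CC$ of a
sequence $\gamma_N\in a_N(\rho^NS^1)$ lies in $(-\infty,0]$.
\item[(c)] Let $\rho>1$ differ from all the $\rho_i$, let
$p=2\#\{i\,|\,\rho_i<\rho\}+1$, and let $t\in\RR$ with $t/\pi$ irrational. Then
every accumulation point in $\CC$ of a sequence
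$\gamma_N\in a_N(\rho^NS^1)-a_N(\rho^Ne^{\ii t})$ lies on the line
$\ii e^{\ii pt}\RR$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Suppose that the set contains a square divided into $l^2$ cells of side $3r$,
where $l\ge2$. Then the curve $t\mapsto a_N(|x|^Ne^{\ii t})$, $0\le t<2\pi$, visits
the interior of every cell. So it meets the $2(l-1)$ dividing lines for at least
$l^2-1$ values of $t$. It meets a given line for at most $2d$ values of $t$, since
these are zeros of a nonconstant trigonometric polynomial of degree $d$. Hence
$l+1\le4d$.

(b) Apply Lemma \ref{lem:scales} with $\sigma_N=\rho^N$. The product formula in
its proof gives
\[
\gamma_N=b_N(v_N)=\Lambda_Nv_N^{2i-1}(1-v_N)^2(1+o(1)),\qquad |v_N|=1 .
\]
If $\gamma_N$ is bounded, then $v_N\to1$. It remains to note that
$(1-v_N)^2=-v_N|1-v_N|^2$.

(c) Now $\sigma_N=\rho^N$ falls under case (II). Write
$\gamma_N=b_N(v_N)-b_N(v)$, where $v=e^{\ii t}$ and $|v_N|=1$, and suppose that
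$\gamma_N$ converges. Then $b_N(v_N)/b_N(v)=1+O(1/\Lambda_N)$. So along a
subsequence $v_N\to e^{\ii(t+2\pi j/p)}$ for an integer $j$, and
\[
\eta_N\Re\big(\psi_N(v_N)-\psi_N(v)\big)=O(1/\Lambda_N).
\]
If $p>1$, this yields $\cos(t+2\pi j/p)=\cos t$, and so $p$ divides $j$. Thus
$v_N\to v$ for any $p$. Therefore
$\gamma_N=\Lambda_N(v_N-v)(pv^{p-1}+o(1))$, where $v_N-v$ is a real multiple of
$\ii v+o(1)$.
\end{proof}

\subsection{Shadowing}
We begin with a statement at the scale $1/N$.

\begin{lemma}\label{lem:local}
Given $r>0$ there are $C$ and $N_0$ with the following property. Let $N\ge N_0$ and
$\sigma>0$, and let $\alpha$ be a holomorphic function on $\{|s|<2\}$ with
\[
\dist\big(\alpha(s),\,a_N(\sigma e^{\Re s}S^1)\big)\le r\quad\text{for all }s.
\]
Then for some $\xi\in S^1$ we have $|\alpha(s)-a_N(\sigma\xi e^s)|\le C$ on
$\{|s|\le1\}$.
\end{lemma}
\begin{proof}
Consider any sequence of data $\sigma_N,\alpha_N$ with $N\to\infty$, and put
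$b_N(v)=a_N(\sigma_Nv)$. It suffices to find a subsequence and $\xi_N\in S^1$ such
that $\alpha_N(s)-b_N(\xi_Ne^s)=O(1)$ for $|s|\le1$. If $\sigma_N$ is bounded,
then so are $\alpha_N$ and the coefficients of $b_N$. So we may assume that we
are in the setting of Lemma \ref{lem:scales}. The functions $\alpha_N/\Lambda_N$
are bounded, and we may assume that they converge locally uniformly to a function
$\varphi$. Since $\varphi(s)\in\beta(e^{\Re s}S^1)$ for all $s$, this function is
not constant. Hence the set $Z$ of points where $\varphi$ equals $0$ or a critical
value of $\beta$ is discrete.

\smallskip
\noindent{\bf Claim.} \textit{Every point $s_1\notin Z$ has a neighborhood with
the following property. Each subsequence has a further subsequence along which
$\alpha_N(s)-b_N(\xi_Ne^s)=O(1)$ on this neighborhood, for suitable
$\xi_N\in S^1$.}
\smallskip

On a small disc $V$ around $\varphi(s_1)$ the polynomial $\beta$ has $l=\deg\beta$
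nonvanishing inverse branches. Shrink $V$. For large $N$ the polynomial
$b_N/\Lambda_N$ has $l$ inverse branches on $V$ that converge to those of $\beta$
with their derivatives, and they account for all preimages of points of $V$ in
$\{|v|\le e^2\}$. Compose them with $\alpha_N/\Lambda_N$. On a small disc $U$ around
$s_1$ we get holomorphic functions $v_1,\ldots,v_l$, depending on $N$, with
$b_N(v_j)=\alpha_N$. They converge to the $l$ distinct solutions $V_1,\ldots,V_l$ of
$\beta(V_j)=\varphi$.

For each $s\in U$ there is $v$ with $|v|=e^{\Re s}$ and
$|b_N(v)-\alpha_N(s)|\le r$. The inverse branches are uniformly Lipschitz, so $v$
lies within $O(1/\Lambda_N)$ of some $v_j(s)$. Thus the harmonic functions
$h_j=\log|v_j|-\Re s$ satisfy $\min_j|h_j|=O(1/\Lambda_N)$ on $U$. Let us verify
the second assumption of Lemma \ref{lem:harmonic} for $j\ne k$.

In case (I) take $\eta=1$. If $|V_j|\equiv|V_k|$, then $V_j=cV_k$ for a constant
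$c\ne1$, and so $\beta(cv)\equiv\beta(v)$. This is impossible, because $\beta$ has
exactly one nonzero root.

In case (II) take $\eta=\eta_N$. Here $|\varphi|=e^{p\Re s}$, so $V_j=\zeta_je^s$
with distinct constants $\zeta_j\in S^1$. From $|b_N(v_j)|=|b_N(v_k)|$ we get
\[
(h_j-h_k)/\eta_N=\Re\big(\psi_N(v_k)-\psi_N(v_j)\big)\longrightarrow
\Re\big(\psi(\zeta_ke^s)-\psi(\zeta_je^s)\big).
\]
The limit is the real part of a nonzero linear combination of $e^{s}$ and
$e^{-s}$, so it is not identically zero.

By Lemma \ref{lem:harmonic}, along a subsequence $h_j=O(1/\Lambda_N)$ locally
uniformly on $U$ for some $j$. Since $h_j=\Re\log(v_je^{-s})$, we obtain
$v_j=\xi_Ne^s+O(1/\Lambda_N)$ locally uniformly on $U$, with $\xi_N\in S^1$. As
$b_N'=O(\Lambda_N)$ on bounded sets, the Claim follows.

\smallskip
Take a circle $\{|s|=r'\}$, $1<r'<2$, that misses $Z$. Cover it by finitely many
discs as in the Claim, and pass to a subsequence that works for all of them. The
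functions $b_N(\xi_Ne^s)$ attached to two overlapping discs differ by a polynomial
in $e^s$ of degree at most $d$. It is $O(1)$ on the overlap, so its coefficients
are $O(1)$. Hence a single sequence $\xi_N$ works on the whole circle. By the
maximum principle it works inside the circle too.
\end{proof}

\begin{shadowing}\label{lem:shadow}
Let $\alpha_N$ be holomorphic functions on a fixed neighborhood of a point
$x_0\in\CC^*$ such that $\dist(\alpha_N(x),\Gamma_N(x))\le r$ for all $x$ and $N$.
Then there are $\xi_N\in S^1$ such that $\alpha_N(x)-A_N(\xi_Nx)=O(1)$ on a fixed
smaller neighborhood of $x_0$.
\end{shadowing}
\begin{proof}
Substitute $x=x_0e^{s/N}$, and write $\|s\|=\max(|\Re s|,|\Im s|)$. There is
$\kappa>0$ such that $\alpha_N$ is defined for $\|s\|\le3\kappa N$. By a
\textit{model} we mean a function $s\mapsto a_N(\xi|x_0|^Ne^s)$ with $\xi\in S^1$.
The models are exactly the functions $A_N(\xi'x)$ with $\xi'\in S^1$.

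Let $N$ be large. By Lemma \ref{lem:local}, for every $s'$ with
$\|s'\|\le2\kappa N$ there is a model $M_{s'}$ with $|\alpha_N-M_{s'}|\le C$ on the
unit disc around $s'$. If $|s'-s''|\le1$, then $M_{s'}-M_{s''}$ is bounded by $2C$
on the disc of radius $\frac12$ around $(s'+s'')/2$. This difference is a linear
combination of the functions $e^{j(s-s')}$, $1\le j\le d$. So its coefficients are
uniformly bounded, and
\[
|M_{s'}(s)-M_{s''}(s)|\le C'e^{\Re s-\Re s'}\quad\text{whenever}\quad
\Re s\le\Re s' .
\]
Let $\|s\|\le\kappa N$. Join $s$ to the point $s_*=2\kappa N$ by a horizontal
segment followed by a vertical one, and move along each of them in unit steps,
the last step being possibly shorter. Summing the estimates gives
\[
|\alpha_N(s)-M_{s_*}(s)|\le C+C'\sum_{j\ge0}e^{-j}+C'(\kappa N+1)e^{-\kappa N}=O(1).
\qedhere
\]
\end{proof}

\section{Danielewski surfaces and the two-dimensional example}
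\label{sec:surfaces}

\subsection{Shears and saturations}
Let $P\in\CC[w]$ be a nonzero polynomial with simple roots. The
\textit{Danielewski surface} $D_P=\{xy=P(w)\}\subset\CC^3$ is smooth and
connected. It carries the nowhere vanishing form
\[
\omega=\frac{dx\wedge dw}{x}=-\frac{dy\wedge dw}{y}=\frac{dx\wedge dy}{P'(w)},
\]
which we use to define $\Jac$ and $J$. By Montel's theorem $J(K)<\infty$ for
compact $K\subset D_P$. The form $\omega$ is preserved by the rotations
$R_\zeta(x,y,w)=(\zeta x,\zeta^{-1}y,w)$, $\zeta\in S^1$. It is also preserved by
the well known shears
\[
h_A(x,y,w)=\Big(x,\ y+\frac{P(w+A(x))-P(w)}{x},\ w+A(x)\Big),\qquad
A\in x\CC[x],
\]
cf. \cite{ML}. The shear $h_{A_N}$ commutes with $R_\zeta$ if $\zeta^N=1$.

In this section \textit{invariant} means invariant under all the $R_\zeta$.

\begin{definition}\label{def:hulls}
Let $K\subset D_P$ be an invariant compact set. For $x\ne0$ let
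$K_x=\{w\,|\,(x,P(w)/x,w)\in K\}$. This set depends only on $|x|$. We put
\begin{align*}
K[A]&=\textstyle\bigcup_{\zeta\in S^1}R_\zeta h_A(K),\\
K^*&=K\cup\{(x,y,w)\in D_P\;|\;|x|\ge1,\ w\in\conv K_x\},\\
\widehat K&=K\cup\{(x,y,w)\in D_P\;|\;|x|\ge1,\ w\in\conv K_x,\
(w+\RR_{\ge0})\cap K_x\ne\emptyset\}.
\end{align*}
These sets are compact and invariant, and $K[A]_x=K_x+A(S^1x)$.
\end{definition}

\begin{lemma}\label{lem:limit}
Fix $K$ and the numbers $\rho_i$ of Notation \ref{nota:A}. Let
$F_N\colon\BB^2\to K[A_N]$, $N\to\infty$, be holomorphic maps with
$|\Jac F_N(0)|\ge c>0$. Then there is a holomorphic map
$F=(x,y,w)\colon\BB^2\to K^*$ with $|\Jac F(0)|\ge c$ such that
$w+\RR_{\ge0}$ meets $K_x$ at every point where $dx\ne0$ and
$|x|\in\{\rho_1,\ldots,\rho_m\}$.
\end{lemma}
\begin{proof}
Write $F_N=(x_N,y_N,w_N)$, and let $r$ bound the moduli of the coordinates on
$K$. We pass to subsequences freely. Since $|x_N|\le r$, we may assume that
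$x_N\to x$ locally uniformly.

For $\kappa<1$ the shears $h_{A_N}$ tend to the identity uniformly on
$K\cap\{|x|\le\kappa\}$. So on the open set $U_0=\{|x|<1\}\subset\BB^2$ we may
assume that $F_N$ converges locally uniformly to a map with values in $K$. If
$U_0=\BB^2$, we are done. Suppose that $x$ is a constant of modulus at least $1$.
Apply Lemma \ref{lem:fiber} to the pair $(x_N-x,w_N)$ on $\frac12\BB^2$. In view of
Lemma \ref{lem:curves}(a) we get $x_N(0)\Jac F_N(0)\to0$, which is absurd. So from
now on $x$ is nonconstant. Let $U_1=\{x\ne0,\ dx\ne0\}$.

\smallskip
\noindent{\bf Step 1: local limits.} Near a point of $U_1$ choose a linear function
$\tau$ such that $(x,\tau)$ is a chart. For large $N$ the maps $(x_N,\tau)$ have
inverses on a fixed bidisc, and these converge to the inverse of $(x,\tau)$.
Through them $w_N$ becomes a function $W_N(u,\tau)$ on the bidisc, with
\begin{equation}\label{eq:W}
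W_N(u,\tau)\in K_u+\Gamma_N(u)\subset r\overline\Delta+\Gamma_N(u).
\end{equation}
By \eqref{eq:bloch} and Lemma \ref{lem:curves}(a), $\partial W_N/\partial\tau=O(1)$
locally. Apply the Shadowing Lemma \ref{lem:shadow} to $W_N$ with $\tau$ fixed. We
get $\xi_N\in S^1$ such that $W_N-A_N(\xi_Nu)=O(1)$ on a smaller bidisc. By a
diagonal argument, $U_1$ is covered by countably many open sets, on each of which
a sequence $w_N-A_N(\xi_Nx_N)$ converges locally uniformly.

\smallskip
\noindent{\bf Step 2: gluing.} Let $z$ lie in two of these sets, with sequences
$\xi_N$ and $\xi_N'$. Then
\[
A_N(\xi_Nu)-A_N(\xi'_Nu)=\sum_{j=1}^dc_{j,N}u^{jN}
\]
is $O(1)$ on a disc around $x(z)$. Take $u'$ in this disc with $|u'|>|x(z)|$. For
large $N$ the values of $u^N$ near $u'$ cover the circle of radius $|u'|^N$. So
$c_{j,N}|u'|^{jN}=O(1)$ by Cauchy's inequalities, and the sum tends to $0$ near
$x(z)$. Hence the local limits agree. On $U_0\cap U_1$ they also agree with
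$\lim w_N$. We get a holomorphic function $w$ on $U_0\cup U_1$. Setting $y=P(w)/x$
on $U_1$, we obtain a holomorphic map $F=(x,y,w)\colon U_0\cup U_1\to D_P$ with
$F(U_0)\subset K$. Subtracting a function of $x_N$ from $w_N$ does not change
$dx_N\wedge dw_N$. Therefore $\Jac F_N\to\Jac F$ locally uniformly on $U_0\cup U_1$.

\smallskip
\noindent{\bf Step 3: the values of $F$.} Let $z\in U_1$ with $\rho=|x(z)|>1$, and
let $t\in\RR$. In the notation of Step 1 choose $u_N\to x(z)$ with $|u_N|=\rho$ and
$(\xi_Nu_N)^N=\rho^Ne^{\ii t}$. By \eqref{eq:W}, $w(z)$ is the limit of the numbers
\[
W_N(u_N,\tau(z))-A_N(\xi_Nu_N)\in K_{x(z)}+a_N(\rho^NS^1)-a_N(\rho^Ne^{\ii t}).
\]
If $\rho=\rho_i$, take $t=0$. Then $a_N(\rho^N)=0$, and Lemma \ref{lem:curves}(b)
gives $w(z)\in K_{x(z)}+(-\infty,0]$, as required. If $\rho$ differs from all the
$\rho_i$, then by Lemma \ref{lem:curves}(c) the lines through $w(z)$ meet the
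compact set $K_{x(z)}$ for a dense set of directions. Hence
$w(z)\in\conv K_{x(z)}$.

\smallskip
Thus $F$ maps a dense subset of $U_0\cup U_1$ into the compact set $K^*$. The
complement of $U_0\cup U_1$ lies in the proper analytic set $\{dx=0\}$. By
Riemann's theorem $F$ extends to a holomorphic map $\BB^2\to K^*$. Finally,
$\Jac F_N(0)\to\Jac F(0)$ by the maximum principle on a small disc centered at $0$
whose boundary misses $\{dx=0\}$.
\end{proof}

\begin{proposition}\label{prop:saturation}
Given an invariant compact set $K\subset D_P$ and $\varepsilon>0$, one can choose
$\rho_1,\ldots,\rho_m$ such that $J(K[A_N])\le J(\widehat K)+\varepsilon$ for all
large $N$.
\end{proposition}
\begin{proof}
Suppose not, and put $c=J(\widehat K)+\varepsilon$. Let $r\ge1$ be an integer that
bounds $|x|$ on $K$. For each $l\ge1$ apply Lemma \ref{lem:limit} with
$\rho_i=1+i/l$, $1\le i\le lr$. We get maps $F^{(l)}\colon\BB^2\to K^*$. A
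subsequence converges to a map $F=(x,y,w)\colon\BB^2\to K^*$ with
$|\Jac F(0)|\ge c$. In particular, $x$ is nonconstant.

Let $z$ be a point with $dx(z)\ne0$ and $|x(z)|>1$. There are points $z_l\to z$ at
which the first coordinate of $F^{(l)}$ has nonzero differential and modulus equal
to one of the $\rho_i$. Then $F^{(l)}(z_l)\in\widehat K$, and so
$F(z)\in\widehat K$. If $|x(z)|<1$, then $F(z)\in K$. The points of these two kinds
are dense in $\BB^2$. Hence $F(\BB^2)\subset\widehat K$, which contradicts
$c>J(\widehat K)$.
\end{proof}

\subsection{Making the hull small}
Let $f\in\CC[w]$ be a nonzero polynomial such that $Pf$ has simple roots. Consider
the map
\[
\iota_f\colon D_P\to D_{Pf},\qquad (x,y,w)\mapsto(xf(w),y,w).
\]
It commutes with the rotations and preserves $\omega=-dy\wedge dw/y$. It is
injective: if $f(w)=0$, then $P(w)\ne0$ and $x=P(w)/y$. So $\iota_f$ is an open
embedding.

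We need a classical entire function $E$, see \cite[Part III, Problems
158--160]{PS}. It is bounded outside the half-strip $\{\Re s>0,\ |\Im s|<\pi\}$,
and $E(s)-\exp(e^s)$ is bounded inside it. Put
\[
\mu(s)=\exp\big(e^{\Re s}\cos\Im s\big)\ \text{ if }\ |\Im s|\le\pi/2,\qquad
\mu(s)=1\ \text{ otherwise}.
\]
Then $|E|-\mu$ is bounded on $\CC$. The function $\mu$ is nondecreasing in $\Re s$.
For $\lambda>1$ the set
\[
\{\mu\ge\lambda\}=\{|\Im s|<\pi/2,\ \Re s\ge\log\log\lambda-\log\cos\Im s\}
\]
is convex.

\begin{proposition}\label{prop:cap}
Let $K\subset D_P$ be an invariant compact set and $\varepsilon>0$. Let
$(x_0,y_0,w_0)\in K$ be a point such that the line $w_0+\RR$ contains no root of
$P$. Then there is a polynomial $f$ such that $Pf$ has simple roots,
$|x_0f(w_0)|>1$, and the set $L=\iota_f(K)$ satisfies
$J(\widehat L)\le J(K)+\varepsilon$.
\end{proposition}
\begin{proof}
Let $r$ bound the moduli of the coordinates on $K$. For $\delta\ge0$ let
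\[
\Sigma_\delta=\{|w|\le r,\ |\Im(w-w_0)|\le2\delta\}.
\]
There is $\kappa>0$ such that $|P|\ge\kappa r$ on $\Sigma_\delta$ for all small
$\delta$. Thus $\kappa\le|x|\le r$ at the points of $K$ with $w\in\Sigma_\delta$.
Consider the compact sets
\[
T_\delta=\{(x,y,w)\in D_P\;|\;w\in\Sigma_\delta,\ \kappa/4\le|x|\le4r\}.
\]
For small $\delta>0$ we have
\begin{equation}\label{eq:slab}
J(K\cup T_\delta)\le J(K)+\varepsilon .
\end{equation}
Indeed, otherwise Montel's theorem gives a map $F\colon\BB^2\to K\cup T_0$ with
$|\Jac F(0)|\ge J(K)+\varepsilon$. The set $T_0$ lies in a real hypersurface, so
$F^{-1}(T_0)$ has empty interior. Then $F(\BB^2)\subset K$, which is absurd. We fix
a small $\delta$ as in \eqref{eq:slab}.

Choose $C\ge1$ with $\big||E|-\mu\big|\le C-1$, and put $c=1/(3Cr)$. Since
$x_0\ne0$, there is $s_0\in\RR$ with $c\,(\mu(s_0)-C)|x_0|>1$. Put
$s(w)=s_0+(w-w_0)/\delta$ and $\nu(w)=\mu(s(w))$. Let $f$ be a polynomial with
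$|f(w)/c-E(s(w))|<1$ for $|w|\le r$. After a small perturbation, $Pf$ has simple
roots. We have $\big||f|/c-\nu\big|\le C$ for $|w|\le r$. Hence $|x_0f(w_0)|>1$, and
\begin{equation}\label{eq:compare}
w\in\Sigma_\delta\ \text{ and }\ c\,\nu(w)/2\le|f(w)|\le2c\,\nu(w)\qquad
\text{if }\ |w|\le r,\ \nu(w)\ge2C .
\end{equation}

By \eqref{eq:slab} it remains to show that
$\widehat L\subset\iota_f(K\cup T_\delta)$. Take $(x',y,w)\in\widehat L$ with
$|x'|\ge1$. Every $w_1\in L_{x'}$ comes from a point $(x_1,y_1,w_1)\in K$ with
$x_1f(w_1)=x'$. Then $|f(w_1)|\ge1/r=3Cc$, so $\nu(w_1)\ge2C$. Now
\eqref{eq:compare} gives $\kappa\le|x_1|\le r$ and
\[
|w_1|\le r,\qquad\max\Big(2C,\frac{|x'|}{2cr}\Big)\le\nu(w_1)\le
\frac{2|x'|}{c\kappa}.
\]
The same inequalities hold for $w$. The bound on $|w|$ and the lower bound on
$\nu(w)$ follow by convexity, since $w\in\conv L_{x'}$. The upper bound follows by
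monotonicity, since $w+\RR_{\ge0}$ meets $L_{x'}$. Applying \eqref{eq:compare} once
more we get
\[
|x'|/(4r)\le|f(w)|\le4|x'|/\kappa .
\]
So the point $(x'/f(w),y,w)$ lies in $T_\delta$, and $\iota_f$ sends it to
$(x',y,w)$.
\end{proof}

\subsection{The limit surface}
\begin{proposition}\label{prop:surface}
There is a connected complex surface $X$ with a nowhere vanishing holomorphic
$2$-form such that $J(X)<\infty$ and $Q$ acts irregularly on $X$.
\end{proposition}
\begin{proof}
We construct recursively surfaces $Y_j=D_{P_j}$, invariant domains $X_j\subset Y_j$
with compact closures $K_j$, powers of two $q_j$, and open embeddings
$\phi_j\colon Y_j\to Y_{j+1}$. We start with $P_0=1$, $q_0=1$ and
$X_0=\{\frac12<|x|<2,\ |w|<1\}$. Fix a nonempty open set $U$ that is relatively
compact in $X_0$.

Suppose that $Y_j$, $X_j$ and $q_j$ are given, and let $r$ bound $|w|$ on $K_j$. The
image of $U$ in $X_j$ is open. So it contains a point $p_j=(x_0,y_0,w_0)$ such that
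$w_0+\RR$ contains no root of $P_j$. Apply Proposition \ref{prop:cap} to $K_j$ and
$p_j$, and then Proposition \ref{prop:saturation} to $L=\iota_f(K_j)$, both with
$\varepsilon=2^{-j-1}$. The number $x'=x_0f(w_0)$ has modulus greater than $1$.
Hence there is a multiple $N$ of $q_j$ with
\begin{equation}\label{eq:step}
J(L[A_N])\le J(K_j)+2^{-j}\qquad\text{and}\qquad|x'|^N>2r .
\end{equation}
Put
\[
P_{j+1}=P_jf,\qquad\phi_j=h_{A_N}\circ\iota_f,\qquad
X_{j+1}=\bigcup_{\zeta\in S^1}R_\zeta\phi_j(X_j).
\]
Then $X_{j+1}$ is an invariant domain with closure $K_{j+1}=L[A_N]$. The embedding
$\phi_j$ preserves $\omega$, and it commutes with $R_\zeta$ if $\zeta^{q_j}=1$.

The coefficient of $\zeta^N$ in the polynomial $A_N(x')-A_N(\zeta x')$ has modulus
$|x'|^N>2r$. By Cauchy's inequality and the density of $Q$ in $S^1$, there is
$\zeta_j\in Q$ with $|A_N(x')-A_N(\zeta_jx')|>2r$. The last coordinate of
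$h_{A_N}^{-1}R_{\zeta_j}\phi_j(p_j)$ equals $w_0+A_N(x')-A_N(\zeta_jx')$, and its
modulus exceeds $r$. Therefore
\begin{equation}\label{eq:escape}
R_{\zeta_j}\phi_j(p_j)\notin\phi_j(K_j).
\end{equation}

Use the embeddings to identify $Y_0\subset\dots\subset Y_{j+1}$. Choose a power of
two $q_{j+1}>q_j$ with $\zeta_j^{q_{j+1}}=1$. Take it so large that, for every
$i\le j$, the rotation of $Y_{j+1}$ by $\exp(2\pi\ii/q_{j+1})$ sends $K_i$ into $Y_i$
and moves its points by less than $2^{-j}$ in the coordinates of
$Y_i\subset\CC^3$. This completes the recursion.

The increasing union $X=\bigcup_jX_j$ is a connected complex surface, and the forms
$\omega$ glue to a form on $X$. A holomorphic map $\BB^2\to X$ sends each smaller
concentric ball into some $X_j$. So \eqref{eq:step} gives $J(X)\le J(K_0)+2$.

For $\zeta\in Q$ the rotations $R_\zeta$ of the domains $X_j$ with $\zeta^{q_j}=1$
are compatible. They define $g_\zeta\in\Aut(X)$, and we get a faithful action of
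$Q$. By the choice of the $q_j$, the automorphisms $g_{\exp(2\pi\ii/q_j)}$ tend to
the identity. So the action is not discrete. The points $p_j$ lie in the compact
set $\overline U$, whereas $g_{\zeta_j}(p_j)\notin X_j$ by \eqref{eq:escape}. So
the action is not relatively compact.
\end{proof}

\section{Main results}\label{sec:main}
We first treat the intermediate measures, and then assemble the statements from
the Introduction.

\begin{proposition}\label{prop:intermediate}
Let $X$ be a connected strongly $k$-measure hyperbolic manifold of dimension $n$,
where $k<n$ or $n=1$. Then $\Aut(X)$ is a Lie group.
\end{proposition}
\begin{proof}
Fix a Hermitian metric on $X$. Over a compact set $K$ we have
$C^{-1}|\xi|\le e_k(\xi)\le C|\xi|$ for some $C\ge1$. Let $g\in\Aut(X)$ and
$x,g(x)\in K$, and let $s_1\ge\dots\ge s_n$ be the singular values of $Dg(x)$.
Since $e_k$ is invariant, the product of any $k$ of them lies in $[C^{-2},C^2]$. In
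particular $s_n\le C^2$. If $k<n$, comparing $s_1\cdots s_k$ with
$s_2\cdots s_ks_n$ gives $s_1\le C^4s_n$. In either case $\|Dg(x)\|\le C^6$.

Take an exhaustion of $X$ by compact sets $K_i$, and constants $C_i$ such that
$\|Dg(x)\|\le C_i$ whenever $x,g(x)\in K_i$. Take continuous functions
$\chi_i\colon X\to[0,1]$ supported in $K_i$ and without common zeros. For
$v\in T_xX$ put
\[
\Phi(v)=\sum_{i\ge1}2^{-i}C_i^{-1}\sup_{g\in\Aut(X)}\chi_i(g(x))\,|Dg(x)v| .
\]
This is an invariant lower semicontinuous Finsler metric. Over $K_j$ its $i$th
term is at most $2^{-i}C_i^{-1}C_{\max(i,j)}|v|$, and taking $g=\id$ gives a lower
bound. So $\Phi$ is locally comparable to the Hermitian metric. The associated
distance is invariant and induces the topology of $X$.

By the theorem of van Dantzig and van der Waerden, the isometry group of a
connected locally compact metric space is locally compact, see \cite[Chapter I,
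Theorem 4.7]{KN}. The subgroup $\Aut(X)$ is closed in it. So $\Aut(X)$ is a Lie
group by \cite{BM}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Proposition \ref{prop:surface} for $n=2$ and Proposition \ref{prop:full} for
$n\ge3$ provide a strongly measure hyperbolic manifold with an irregular action of
$Q$. Now (a) follows from Lemma \ref{lem:prufer}. A proper subgroup of $S^1$
contains no arc, so it is totally disconnected. Hence the group $\Aut(X)$ of
Proposition \ref{prop:full}, which injects continuously into such a subgroup, is
abelian and totally disconnected. It is uncountable, and (b) follows. Part (c) is
Proposition \ref{prop:intermediate}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
A continuous action of a connected Lie group on $X$ by automorphisms defines a
continuous homomorphism to the totally disconnected group $\Aut(X)$. So the action
is trivial. Consequently, a Lie group with countably many components that acts
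continuously and effectively on $X$ by automorphisms is countable, while $\Aut(X)$
is not.
\end{proof}

\end{document}
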